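\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\title{Sharp asymptotics for floodings of metric graphs}
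\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subdivide a metric graph with mesh $1/n$ and label the vertices at random, conditioned on having $M$ peaks. Burdzy and Pal proved that, for fixed $M$, the labeling concentrates near the floodings of maximal entropy. We show that these floodings form finitely many polytopes and we determine the asymptotic law of the labeling on them, the fluctuations of the peaks, the large deviations, and the number of labelings up to a factor $1+o(1)$. We also find exact asymptotics when $M\to\infty$ and $M=o(n/\log n)$. Finally, we prove that on any connected graph with $N$ vertices and large diameter $\Delta$, a fixed number of peaks are at mutual distances of order at least $\Delta/\log^2N$. This is optimal in general. On the $n\times n$ torus we improve it to $n/(\log n\log\log n)$.
\end{abstract}

\maketitle

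\section{Introduction}

Label the $N$ vertices of a connected graph with $1,\dots,N$ uniformly at random, and condition the labeling to have exactly $M$ peaks (local maxima). Where are the peaks, and what does the rest of the labeling look like? Burdzy and Pal studied this question in \cite{BP16}, where they conjectured that the distance between two peaks on a large two-dimensional torus is not negligible compared to the diameter.

In \cite{BP17} they found a class of graphs for which the question has a continuum limit. Fix a metric graph and subdivide its edges with mesh $1/n$. If the vertices are uncovered in the order of decreasing labels, one sees a set growing at unit rate, called a flooding. Their main result, \cite[Thm.~3.3]{BP17}, says that for fixed $M$ the labeling is within $o(1)$ of a flooding, with probability $1-o(1)$, and that the entropy of this flooding misses the maximal value $\beta^*$ by $\eps$ with probability less than $\exp(-n\eps+2\log^2n)$. It does not say which maximizers are observed, with what probabilities, or how close the labeling is to them.

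Theorem \ref{main} answers these questions. The maximizers form finitely many convex polytopes. Each polytope receives an explicit weight, a power of $n$ times $e^{n\beta^*}$ up to a bounded factor, and the labeling has an explicit limiting density on it. The limit can be random even up to symmetry: on the graph made of three equal edges joining two points, a single peak is asymptotically uniformly distributed. The distance from the labeling to the maximizers is $O(n^{-1/2})$, with Gaussian tails, and a full large deviation principle holds. We then let the number of peaks grow. For $M\to\infty$ and $M=o(n/\log n)$, Theorem \ref{many} gives a closed asymptotic formula for the number of labelings and locates the peaks. We do not treat larger $M$.

Our last result needs no subdivision. Theorem \ref{sep} shows that on every connected graph the peaks repel each other to distances of order $\Delta/\log^2N$, where $\Delta$ is the diameter, and an example shows that this order is optimal. On the $n\times n$ torus we obtain $n/(\log n\log\log n)$. This falls short of the conjecture of \cite{BP16}, which remains open, by a factor of $\log n\log\log n$.

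The results on subdivisions rest on the hook length formula for forests \cite{Knu}. It was applied to peaks on trees in \cite[Sec.~6]{BP16} and to the location of a rumor source in \cite{SZ}, and its use for floodings of trees was suggested in \cite[Rem.~4.9]{BP17}. For paths and cycles, see \cite{BBS} and \cite[Sec.~4]{BBPS}. Exact enumeration on other graphs is studied in \cite{DEH,FHP,AEL}. In particular, \cite{AEL} expresses the number of labelings with $M$ peaks as an alternating sum over independent sets.

Section \ref{prel} collects preliminaries. Floodings are defined in Section \ref{metric} and the optimal ones are described in Section \ref{opt}. Sections \ref{fixed} and \ref{growing} deal with fixed and growing $M$, Section \ref{distance} with the distance between peaks, and Section \ref{examples} with examples.

\section{Preliminaries}\label{prel}

We write $[N]=\{1,\dots,N\}$ and $0\log0=0$. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

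\subsection{Labelings}
Let $\calG=(\mathcal V,\mathcal E)$ be a connected simple graph with $N\ge2$ vertices. A labeling is a bijection $L:\mathcal V\to[N]$, and a peak is a vertex whose label exceeds those of all its neighbors. Let $Z_M$ and $Z_{\le M}$ be the numbers of labelings with exactly $M$ and at most $M$ peaks. Let $\P_M$ be the uniform distribution on the former.

To \emph{promote} a vertex is to give it the label $N$, keeping the relative order of the other labels. This creates no new peak except possibly at that vertex. A given labeling arises by one promotion from at most $N$ labelings.

\subsection{Spanning forests}
A \emph{forest} will mean a spanning forest of $\calG$ with $M$ rooted trees. It omits $\chi=|\mathcal E|-N+M$ edges, and we call it \emph{regular} if these edges are pairwise disjoint and contain no root. A labeling is \emph{compatible} with a forest $F$ if it decreases away from the roots. By the hook length formula \cite[Sec.~5.1.4, Ex.~20]{Knu}, the number of such labelings is
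\[
W(F)=N!\Big/\prod_{y\in\mathcal V}\n(y),
\]
where $\n(y)$ counts the descendants of $y$, including $y$. Let $W=\sum_FW(F)$ and let $\Q$ be the uniform distribution on the $W$ compatible pairs $(F,L)$. We extend $\P_M$ to pairs by choosing $F$ uniformly among the forests compatible with $L$. Its roots are then the peaks of $L$.

\begin{lemma}\label{transfer}
Let $C_0=\prod_{\deg v\ge3}2^{\deg v}$. For every compatible pair,
\[
Z_M\P_M(F,L)\le C_0\,2^{-\chi}\,W\,\Q(F,L).
\]
If $F$ is regular then $Z_M\P_M(F,L)=2^{-\chi}\,W\,\Q(F,L)$.
\end{lemma}

\begin{proof}
Note that $W\Q(F,L)=1$. Suppose that $L$ has $M$ peaks and let $u(y)$ be the number of neighbors of $y$ with a higher label. A compatible forest is obtained by choosing one of these neighbors for each non-peak $y$, so $Z_M\P_M(F,L)=\prod 1/u(y)$, the product being over non-peaks. We have $\sum(u(y)-1)=\chi$, and $u=2^{u-1}$ for $u=1,2$. This gives the inequality. If $F$ is regular then its roots are peaks of every compatible $L$, and $u(y)\le2$ for all $y$. This gives the equality.
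\end{proof}

Hence, if $C_0$ stays bounded and $\Q(F\text{ is regular})\to1$, then $Z_M\sim2^{-\chi}W$, $\P_M\le C\Q$, and the total variation distance between $\P_M$ and $\Q$ tends to $0$.

\subsection{Multinomial estimates}
Let $h(a,b)=a\log(a/b)-a+b$, and recall that
\begin{equation}\label{hbound}
h(a,b)\ge(a-b)^2/(2\max(a,b)).
\end{equation}
If $(p_i)$ is a positive probability vector and $B=m_1+\dots+m_k$ then
\begin{equation}\label{multi}
\binom B{m_1,\dots,m_k}\le\prod_i\Big(\frac B{m_i}\Big)^{m_i}=\prod_ip_i^{-m_i}e^{-h(m_i,p_iB)}.
\end{equation}
By Stirling's formula, the ratio of the left side to the right side is asymptotic to $(2\pi B)^{1/2}\prod_i(2\pi m_i)^{-1/2}$ when all $m_i\to\infty$.

The empirical distribution function of $m$ independent uniform variables deviates from its mean by more than $u/\sqrt m$ with probability at most $2e^{-2u^2}$, see \cite{Mas}. Applying this to a sample of size $B$ and to its first $m$ members, we see that a uniformly chosen $m$-element subset $I$ of $[B]$ satisfies
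\begin{equation}\label{dkw}
\P\Big(\max_i\big||I\cap[i]|-im/B\big|>u\sqrt B\Big)\le4e^{-u^2/2}.
\end{equation}

\section{Metric graphs and floodings}\label{metric}

\subsection{Subdivision graphs}
Let $S$ be a finite connected metric graph of total length $\zeta$, with $g$ independent cycles. Its \emph{nodes} are its points of degree $1$ (leaves) and of degree at least $3$ (branch points). Let $\nu$ be the number of leaves. We assume that $S$ is not a circle, an elementary case left to Example \ref{circle}. The nodes divide $S$ into \emph{links} $e$ of lengths $\ell(e)$.

The graph $\calG_n$ is obtained by dividing each link $e$ into $k_e=n\ell(e)+O(1)$ equal edges. This covers the subdivisions used in \cite{BP17}. The graph $\calG_n$ has $N=n\zeta+O(1)$ vertices, and for it $\chi=M-1+g$ and $C_0$ is constant.

\subsection{Types}
Cut $S$ at $\chi$ points inside links so that it falls into $M$ trees, and choose in each tree a root other than a cut point. The nodes, roots and cuts divide $S$ into \emph{stretches}, which we direct away from the roots. The \emph{type} $\tau$ of this configuration is what remains when the lengths of the stretches are forgotten. There are finitely many types. We also write $\tau$ for the set of stretches.

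We write $s'\prec s$ if $s'$ lies beyond $s$ in the same tree. A stretch is \emph{initial} if it starts at a root; otherwise it has a parent $\bar s$. It is \emph{terminal} if it ends at a cut or a leaf; otherwise it ends at a branch point and is called \emph{inner}. The children of an inner stretch form a \emph{family}, and all the initial stretches together form one more family. For $x\in\R^\tau$ let
\[
m_s=\sum_{s'\preceq s}x_{s'},\qquad b_s=m_s-x_s,\qquad B_s=\sum_{s'\text{ in the family of }s}m_{s'}.
\]
Thus $B_s=b_{\bar s}$ unless $s$ is initial. Define
\[
P_\tau=\Big\{x\ge0:\sum_{s\subset e}x_s=\ell(e)\text{ for all }e\Big\},\qquad
\beta_\tau(x)=-\sum_sm_s\log\frac{m_s}{B_s}.
\]
The function $\beta_\tau$ is continuous and homogeneous of degree $1$ on $\{x\ge0\}$.

A forest $F$ of $\calG_n$ has a type, if we place cuts at the midpoints of the omitted edges. Let $X_s$ be the number of edges of $F$ in $s$, and let $\chi_e$ be the number of cuts in $e$. Then $F\mapsto(\tau,X)$ is a bijection onto the pairs in which $X$ is a non-negative integer vector, $\sum_{s\subset e}X_s=k_e-\chi_e$ for all $e$, and $X_s\ge1$ whenever $s$ joins a root inside a link to a node. We call such $X$ \emph{admissible}. Along $s$, the starting point excluded, $\n(y)$ takes the values $m_s(X),\dots,b_s(X)+1$. Therefore
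\begin{equation}\label{hook}
W(F)=\frac{N!}{(N-M)!\,\prod_T|T|}\ \prod_{\text{families}}\binom{B(X)}{(m_s(X))},
\end{equation}
where $T$ runs over the trees of $F$ and $B$ is the common value of $B_s$ in a family.

\subsection{Floodings}

\begin{definition}
A \emph{schedule} of type $\tau$ is a collection $y=(y_s)$ of non-decreasing functions on $[0,\zeta]$ such that $y(0)=0$, $y(\zeta)\in P_\tau$, $\sum_sy_s(t)=t$, and $y_{s'}(t)=0$ whenever $s'\prec s$ and $y_s(t)<y_s(\zeta)$. Lay out the stretches on $S$ with lengths $y(\zeta)$ and let $f(t)$ consist of the first $y_s(t)$ units of each stretch $s$. We call $f$ a \emph{flooding}. Its \emph{entropy} is
\begin{equation}\label{entropy}
\beta(f)=-\int_0^\zeta\sum_s\dot y_s\log\dot y_s\,dt.
\end{equation}
\end{definition}

By a change of variables, \eqref{entropy} equals $\int_S\log|\theta'|$, where $\theta(w)$ is the time at which the point $w$ is flooded. So it depends only on $f$. Let $\ol\calF^M$ be the set of floodings, let $\beta^*$ be the supremum of their entropies, and let $\calF^M_*$ be the set of maximizers.

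We ignore null sets and compare set-valued paths using the metric
\[
\bd(f,f')=\sup_t|f(t)\ominus f'(t)|,
\]
the largest length of the symmetric difference. Schedules are Lipschitz and the map $y\mapsto f$ is continuous, so $\ol\calF^M$ is compact. For a labeling $L$ of $\calG_n$, let $\varphi_L(t)$ be the set of points of $S$ whose nearest vertex has a label greater than $N(1-t/\zeta)$.

The floodings of \cite[Def.~3.1]{BP17} with at most $M$ sources come from certain piecewise linear schedules, and \eqref{entropy} is their entropy. The maximizers found below change speed only at branch points and belong to this smaller class. Hence $\beta^*$ and $\calF^M_*$ have the same meaning as in \cite{BP17}.

\section{Properties of optimal floodings}\label{opt}

Let $p=(p_s)$ be positive weights adding up to $1$ in each family, and let $z_s=\prod_{s'\succeq s}p_{s'}$. Since $\sum_sm_s\log p_s=\sum_sx_s\log z_s$, we have
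\begin{equation}\label{identity}
\beta_\tau(x)=-\sum_sx_s\log z_s-\sum_sh(m_s,p_sB_s).
\end{equation}
The weights $p_s=m_s/B_s$ (arbitrary if $B_s=0$) define the \emph{speeds} $z_s(x)$. We have $\beta_\tau(x)=-\sum_sx_s\log z_s(x)$. By \eqref{identity}, $\partial\beta_\tau/\partial x_s=-\log z_s(x)$ wherever $m_s>0$.

For $x\in P_\tau$ let $r_s(t)=\min(m_s,z_s(x)(\zeta-t))$. Equivalently,
\begin{equation}\label{recursion}
r_s(t)=m_s\min\big(1,r_{\bar s}(t)/B_s\big),
\end{equation}
where $r_{\bar s}(t)$ stands for $\zeta-t$ if $s$ is initial. The functions $y_s=x_s-(r_s-b_s)_+$ form a schedule, in which each stretch is flooded at speed $z_s(x)$ as soon as its ancestors are full. Let $f_{\tau,x}$ be the corresponding flooding.

\begin{lemma}\label{gibbs}
If $f$ comes from a schedule of type $\tau$ with $y(\zeta)=x$, then $\beta(f)\le\beta_\tau(x)$, with equality if and only if $f=f_{\tau,x}$.
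\end{lemma}

\begin{proof}
For almost every $t$, the stretches with $\dot y_s(t)>0$ are pairwise incomparable, so their speeds $z_s=z_s(x)$ add up to at most $1$. By Jensen's inequality, $-\sum\dot y_s\log\dot y_s\le-\sum\dot y_s\log z_s$, and integration gives the bound. Equality holds exactly when, for almost every $t$, these stretches have $\dot y_s=z_s$ and their speeds add up to $1$. The last condition forces every unfinished stretch whose ancestors are full to be among them.
\end{proof}

Thus $\beta^*=\max_\tau\max_{P_\tau}\beta_\tau$. Let $K_\tau=\{x\in P_\tau:\beta_\tau(x)=\beta^*\}$ and call $\tau$ \emph{optimal} if $K_\tau\ne\emptyset$. The first perturbation in the next proof is the one used in \cite[Thm.~4.6]{BP17}. The second one shows in addition that arms never meet at a branch point, even at time $\zeta$.

\begin{lemma}\label{positive}
If $x\in K_\tau$ then $x_s>0$ for all terminal $s$, and no root of $\tau$ is a leaf.
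\end{lemma}

\begin{proof}
A root at a leaf may be viewed as a root inside a link, followed by a terminal stretch of length $0$. So it is enough to prove the first claim.

Suppose that $m_s=0<B_s$ for some $s$. Transfer length $\eps$ to $s$ from a stretch of positive length in the same link. Apart from $m_s$, all the quantities $m$ and $B$ that change are positive. So $\beta_\tau$ changes by $-\eps\log\eps+O(\eps)>0$, which is impossible. In particular, $m_s>0$ for all initial $s$.

It follows that a terminal stretch of length $0$ starts at a branch point $v$ which is not a root, and that all $d-1\ge2$ stretches leaving $v$ have length $0$ and end at cuts. Consider the stretch entering $v$ and the $d-1$ stretches on the other sides of these cuts. Each of them has $b_s=0$ and is either initial or of length $\ell(e)$, so it has positive length. Any one of these $d$ stretches may be declared to be the one that continues through $v$. This changes the type, but not the entropy or their speeds. Choose the slowest one, $s_0$, and let $s_1,s_2$ be two others. Shorten $s_1$ and $s_2$ by $\eps$ and give length $\eps$ to the two stretches leaving $v$ towards them. The entropy changes by
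\[
\eps\,(2\log2-2\log z_{s_0}+\log z_{s_1}+\log z_{s_2})+O(\eps^2),
\]
which is positive for small $\eps$. This is again impossible.
\end{proof}

\begin{proposition}\label{polytope}
Let $\tau$ be optimal. The ratios $p_s=m_s/B_s$, and hence the speeds $z_s$, are positive and constant on $K_\tau$. Let
\[
z_e=\min_{s\subset e}z_s,\qquad\kappa_s=\log(z_s/z_e)\ \text{ for }s\subset e,\qquad H=\{s:\kappa_s>0\}.
\]
Then $\beta^*=-\sum_e\ell(e)\log z_e$, and $K_\tau$ is the convex polytope
\begin{equation}\label{K}
K_\tau=\{x\in P_\tau:\ x_s=0\text{ for }s\in H,\ \ m_s=p_sB_s\text{ for all }s\}.
\end{equation}
Every $s\in H$ joins a root inside a link to a branch point. Finally, $\calF^M_*$ consists of the floodings $f_{\tau,x}$ with $\tau$ optimal and $x\in K_\tau$.
\end{proposition}

\begin{proof}
Fix $x^*\in K_\tau$ and use it to define $p$ and $z$. These are positive by Lemma \ref{positive}. The last sum in \eqref{identity} vanishes at $x^*$ together with its gradient. So $x^*$ minimizes the linear function $\sum x_s\log z_s$ over $P_\tau$, which means that $x^*_s=0$ for $s\in H$. This gives the formula for $\beta^*$, and \eqref{identity} becomes
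\[
\beta^*-\beta_\tau(x)=\sum_s\kappa_sx_s+\sum_sh(m_s,p_sB_s),\qquad x\in P_\tau.
\]
Hence \eqref{K} holds, and $p$ does not depend on $x^*$. A stretch in $H$ has length $0$ at $x^*$, so it is neither terminal nor a whole link. The last claim is Lemma \ref{gibbs}.
\end{proof}

\section{Labelings with a fixed number of peaks}\label{fixed}

Let $\tau$ be optimal and write $K=K_\tau$. The type $\tau$ has $\Lambda=2\chi+\nu$ terminal stretches. Let
\[
V=\Big\{\xi\in\R^\tau:\ \sum_{s\subset e}\xi_s=0\text{ for all }e,\ \ \xi_s=0\text{ for }s\in H\Big\}.
\]
Decompose $V$ orthogonally as $E\oplus E'$, where $E$ is parallel to the affine hull of $K$. Normalize the Lebesgue measures $dx$ on this hull and $d\xi$ on $E'$ so that the lattice $V\cap\Z^\tau$ has covolume $1$ for their product. (In dimension $0$ they are unit masses.) Let $\calC$ be the cone of those $\xi\in E'$ for which $\xi_s\ge0$ whenever $x_s$ vanishes identically on $K$. For $x\in K$, let $t_T(x)$ be the total length of the tree $T$, and put
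\begin{align*}
Q_x(\xi)&=\sum_s\frac{(m_s(\xi)-p_sB_s(\xi))^2}{m_s(x)},\\
a(x)&=2^{-\chi}(2\pi)^{(1-\Lambda)/2}\prod_ez_e^{\chi_e}\ \prod_T\frac\zeta{t_T(x)}\ \bigg(\frac{\zeta\prod_{s\text{ inner}}b_s(x)}{\prod_sm_s(x)}\bigg)^{1/2}.
\end{align*}
Define a measure on $K\times\calC\times\{1,2,\dots\}^H$ by
\[
\mu_\tau(dx,d\xi,j)=a(x)\exp\Big(-\tfrac12Q_x(\xi)-\sum_{s\in H}\kappa_sj_s\Big)\,dx\,d\xi.
\]
We will see that its total mass $|\mu_\tau|$ is positive and finite. Let
\[
\gamma_\tau=\tfrac12(1-\Lambda+\dim V+\dim K),\qquad
w_\tau(n)=|\mu_\tau|\,n^{\gamma_\tau}\prod_ez_e^{-k_e}.
\]
For a forest $(\tau,X)$, let $x_n$ be the orthogonal projection of $X/n$ on the affine hull of $K$, and let $\xi_n$ be that of $\sqrt n(X/n-x_n)$ on $E'$. Under $\P_M$, the pair $(\tau,X)$ records the exact positions of the peaks.

\begin{theorem}\label{main}
Fix $S$ and $M\ge1$, and consider labelings of $\calG_n$ as $n\to\infty$.

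(i) We have $Z_M\sim\sum_{\tau\text{ optimal}}w_\tau(n)$. In particular, $Z_M$ is of the exact order $n^\gamma e^{n\beta^*}$, where $\gamma=\max\gamma_\tau$.

(ii) An optimal type $\tau$ has $\P_M$-probability $(1+o(1))w_\tau(n)/Z_M$. Given this type, $(x_n,\xi_n,(X_s)_{s\in H})$ converges in distribution to a vector $(x,\xi,j)$ with law $\mu_\tau/|\mu_\tau|$, and $\varphi_L$ converges in distribution to $f_{\tau,x}$.

(iii) For all large $n$ and all $u>0$,
\[
\P_M\big(\bd(\varphi_L,\calF^M_*)>u/\sqrt n\big)\le Ce^{-cu^2}.
\]

(iv) The paths $\varphi_L$ satisfy the large deviation principle in the metric $\bd$, with speed $n$. The rate function is $\beta^*-\beta(f)$ on $\ol\calF^M$ and $+\infty$ elsewhere.
\end{theorem}

\begin{remark}
We have $\dim V=\chi+\sigma$, where $\sigma$ is the number of roots inside links that are not tied to a branch point by a stretch in $H$. Hence
\[
2\gamma_\tau=2-M-g-\nu+\sigma+\dim K.
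\]
Among types of equal entropy, only those maximizing $\sigma+\dim K$ survive. Their probabilities depend on $n$, to leading order, only through the bounded numbers $k_e-n\ell(e)$. If these numbers converge then $\varphi_L$ converges in distribution. A tied peak is at a geometrically distributed number of steps from its branch point. Transversally to $K$, the remaining coordinates fluctuate like $\sqrt n$ times a Gaussian vector conditioned to lie in $\calC$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1}. Fix a small $\delta>0$ and call a forest \emph{close} if its type is optimal and $\dist(X/n,K_\tau)\le\delta$. By \eqref{multi} and \eqref{hook}, $W(F)\le N^M\exp(n\beta_\tau(X/n))$. There are polynomially many forests and $\beta_\tau$ is continuous. So the forests that are not close contribute at most $e^{n(\beta^*-c)}$ to $W$, for large $n$.

By Lemma \ref{positive}, if $\delta$ is small then a close forest has $X_s\ge cn$ for all terminal $s$. It is therefore regular, and all $m_s(X)$ are of order $n$. We apply Stirling's formula to \eqref{hook}, with the weights $p$ of Proposition \ref{polytope}. The number of stretches exceeds the number of families by $\Lambda-1$, and $\prod_sz_s^{-X_s}=\prod_ez_e^{\chi_e-k_e}e^{-\sum\kappa_sX_s}$. Thus, uniformly over close forests,
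\begin{equation}\label{local}
2^{-\chi}W(F)\sim n^{(1-\Lambda)/2}\prod_ez_e^{-k_e}\;a(X/n)\,e^{-J(X)},
\end{equation}
where
\[
J(X)=\sum_{s\in H}\kappa_sX_s+\sum_sh\big(m_s(X),p_sB_s(X)\big).
\]

Hoffman's theorem \cite{Hof} states that the distance from a point to a non-empty polyhedron is at most a constant times the largest violation of its defining linear constraints. Applied to \eqref{K}, it gives
\[
\dist(X,nK)\le C\Big(1+\sum_{s\in H}X_s+\sum_s|m_s(X)-p_sB_s(X)|\Big).
\]
In view of \eqref{hbound} and the bound $X_s\le N$, this yields
\begin{equation}\label{growth}
J(X)\ge c\,\dist(X,nK)^2/n+c\sum_{s\in H}X_s-C.
\end{equation}

\medskip
{\it Step 2}. We sum \eqref{local}. Fix $j=(X_s)_{s\in H}$; its entries are at least $1$ by admissibility. The vectors $X$ with this $j$ lie on a translate of $V\cap\Z^\tau$. Write
\[
X=nx+\sqrt n\,\xi+O(1+|j|),
\]
with $x$ in the affine hull of $K$ and $\xi\in E'$. In the coordinates $(x,\xi)$ a lattice cell has measure $n^{-(\dim V+\dim K)/2}$. Hence $\sum_Xa(X/n)e^{-J(X)}$ equals $n^{(\dim V+\dim K)/2}$ times the integral of a step function of $(x,\xi,j)$. By \eqref{growth} and the bound $|j|\le Cn$, this function is at most
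\[
C\exp\big(-c(|\xi|^2+n\dist(x,K)^2+|j|)\big).
\]
In particular, it has an integrable majorant and it tends to $0$ when $x\notin K$.

Let $x$ be in the relative interior of $K$. Then $x_s>0$ unless this coordinate vanishes on all of $K$. If it does vanish and $s\notin H$, then $\xi\mapsto\xi_s$ is zero on $E$ but not on $V$, because the link containing $s$ also contains a stretch of positive length. So, for almost every $\xi$, the vector $X$ is admissible for large $n$ if $\xi\in\calC$, and is not if $\xi\notin\calC$. The cone $\calC$ has non-empty interior in $E'$, since $\{x\in P_\tau:x_s=0\text{ for }s\in H\}$ has dimension $\dim V$. Finally, $m_s(x)=p_sB_s(x)$, so Taylor's formula gives $J(X)\to\frac12Q_x(\xi)+\sum\kappa_sj_s$.

By dominated convergence, the step functions converge in $L^1$ to the density of $\mu_\tau$, and $0<|\mu_\tau|<\infty$. So the close forests of type $\tau$ contribute $(1+o(1))w_\tau(n)$ to $2^{-\chi}W$. Since $\prod z_e^{-k_e}$ is of order $e^{n\beta^*}$, the forests that are not close are negligible compared to each $w_\tau(n)$. Lemma \ref{transfer} now proves (i), and also (ii) except for the claim about $\varphi_L$.

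The same summation, with the first constant in \eqref{growth} halved, shows that
\begin{equation}\label{tail}
\Q\big(\tau\text{ is not optimal, or }\dist(X,nK_\tau)>u\sqrt n\big)\le Ce^{-cu^2},\qquad 0<u\le C\sqrt n.
\end{equation}

\medskip
{\it Step 3}. Given $F$, a uniform compatible labeling is generated as follows. Split $[N]$ uniformly among the trees. Each root takes the highest label of its tree and splits the rest uniformly among its initial stretches. Each stretch $s$ keeps the highest $X_s$ of the $m_s(X)$ labels it receives and splits the rest uniformly among its children.

Let $R_s(i)$ be the number of labels not exceeding $i$ that are received by $s$, and let $u\ge1$. By \eqref{dkw}, outside an event of probability $Ce^{-cu^2}$ we have, for all $s$ and $i$,
\[
R_s(i)=m_s(X)\min\big(1,R_{\bar s}(i)/B_s(X)\big)+O(u\sqrt n),
\]
where $R_{\bar s}(i)$ stands for $i$ if $s$ is initial. This is the recursion \eqref{recursion} with $t=\zeta(1-i/N)$, and the map $(m,B,r)\mapsto m\min(1,r/B)$ is Lipschitz on $\{0\le m\le B,\ r\ge0\}$. The vertices of $s$ with labels at most $i$ are its last $(R_s(i)-b_s(X))_+$ vertices. Hence, outside the exceptional event,
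\[
\bd(\varphi_L,f_{\tau,x})\le C\big(|X/n-x|+u/\sqrt n\big)\qquad\text{for all }x\in P_\tau.
\]
This completes the proof of (ii). Together with \eqref{tail} and the inequalities $\P_M\le C\Q$ and $\bd\le\zeta$, it also proves (iii).

\medskip
{\it Step 4}. We turn to the upper bound in (iv). A compatible pair is determined by its type, the labels of the roots, and the word which lists, from the highest label down, the stretches containing the other $N-M$ vertices. Let $Y_s(t)$ be the linearly interpolated number of letters $s$ in an initial part of the word, rescaled so that $\sum_sY_s(t)=t$ on $[0,\zeta]$. We apply Mogulskii's theorem \cite[Thm.~5.1.2]{DZ} to a uniformly random word. It says that the functional \eqref{entropy} is upper semicontinuous on the compact set of such paths, and that the number of words with $Y$ in a closed set $\mathcal K$ is at most $\exp(n\sup_{\mathcal K}\beta+o(n))$.

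Let $U$ be closed. As $n\to\infty$, every limit point of paths $Y$ with $\varphi_L\in U$ is a schedule whose flooding lies in $U$. So for large $n$ these paths lie in any given closed neighborhood of the compact set of such schedules. We shrink the neighborhood and divide by $Z_M=e^{n\beta^*+o(n)}$ to obtain the upper bound.

\medskip
{\it Step 5}. For the lower bound, let $f$ come from a schedule $y$. Take a partition $(t_i)$ of $[0,\zeta]$, with mesh at most $\delta$, which contains the time at which each stretch becomes full. Choose non-negative integers
\[
X_{s,i}=n\big(y_s(t_i)-y_s(t_{i-1})\big)+O(1)
\]
that vanish when the increment does and add up to $k_e-\chi_e$ on each link. The sums $\sum_iX_{s,i}$ describe a forest, in which a root may have merged with a node. Give the top $M$ labels to the roots, and consider the words whose $i$-th block contains $X_{s,i}$ letters $s$, in any order.

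By the choice of the partition, each letter appears only in blocks later than those containing its ancestors. So each word gives a compatible labeling, which has at most $M$ peaks and satisfies $\bd(\varphi_L,f)\le C\delta$. By Stirling's formula and Jensen's inequality, there are at least $\exp(n\beta(f)-O(\log n))$ such words.

Now promote $M$ fixed, pairwise non-adjacent vertices one at a time, and stop as soon as there are $M$ peaks. This moment comes, because each promotion adds at most one peak and in the end all $M$ vertices are peaks. The operation moves $\varphi_L$ by $O(1/n)$ and is at most $(M+1)N^M$-to-one. Dividing by $Z_M$ gives the lower bound.
\end{proof}

\section{Labelings with many peaks}\label{growing}

Let $\calB$ be the set of branch points and let $d_v$ be the degree of $v$. For a link $e$, let $n_e$ be the number of vertices of $\calG_n$ on $e$ that are not branch points, and let $\epsilon_e$ be the number of ends of $e$ at branch points. For a vector $j=(j_e)$ of non-negative integers with sum $M-|\calB|$, put
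\[
a_e=2j_e+\epsilon_e,\qquad A=\sum_ea_e=2M+\sum_{v\in\calB}(d_v-2).
\]

\begin{theorem}\label{many}
Suppose that $n\to\infty$, $M\to\infty$ and $M=o(n/\log n)$. Then
\[
Z_M\sim2^{1-g-2M}\prod_{v\in\calB}\frac{4(d_v-1)A}{d_v(d_v-2)}\ \sum_j(N-|\calB|)!\prod_e\frac{a_e^{n_e}}{n_e!}.
\]
Under $\P_M$, a given vertex at a fixed graph distance $i\ge0$ from $v\in\calB$ is the peak nearest to $v$ with probability tending to $\frac{d_v-2}{2d_v-2}(d_v-1)^{-i}$. The numbers $j_e$ of the remaining peaks on the links have a law within $o(1)$, in total variation, of the law proportional to $\prod_ea_e^{n_e}$.
\end{theorem}

Expanding $\sum n_e\log a_e$ near its maximum, one sees a discrete Gaussian law of width $M/\sqrt n$. So the numbers $j_e$ pass from bounded to unbounded fluctuations when $M$ is of order $\sqrt n$.

\begin{proof}
{\it Step 1}. Let $\lambda=N/A$, so that $\lambda/\log n\to\infty$ and $\lambda=o(n)$. Let $\pi_\mu$ denote the Poisson distribution with mean $\mu$. For an unrooted tree $T\subset\calG_n$ put
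\[
a(T)=2+\sum_{v\in T\cap\calB}(d_v-2),\qquad
w(T)=\lambda^{|T|}e^{-\lambda a(T)}\sum_{\text{roots}}\ \prod_{y\in T}\frac1{\n(y)}.
\]
The numbers $a(T)$ add up to $A$ over the trees of any forest. Hence
\begin{equation}\label{poisson}
W=N!\,e^N\lambda^{-N}\sum_{\text{unrooted forests}}\ \prod_Tw(T).
\end{equation}

Call $T$ \emph{plain} if it contains no branch point. It is then a path, and by the binomial theorem $w(T)=\frac12\pi_{2\lambda}(|T|)$. Fix a small $\delta>0$. A plain tree is \emph{good} if its size is within $2\delta\lambda$ of $2\lambda$. Any other tree is \emph{good} if it is a star, centered at some $v\in\calB$, with $d_v$ legs whose lengths are within $\delta\lambda$ of $\lambda$.

Suppose that $T$ is not plain and choose a root. Then $T$ has $a(T)$ terminal stretches, if we count an empty one when the root is a leaf of $S$. Take $p_s$ proportional to the number of terminal stretches $s'\preceq s$. This gives $z_s=1/a(T)$ on terminal stretches and $z_s\ge2/a(T)$ on inner ones. By \eqref{hook} and \eqref{multi} for the single tree $T$, this root contributes at most
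\[
\pi_{a(T)\lambda}(|T|)\;2^{-I}\exp\Big(-\sum_sh(m_s,p_sB_s)\Big)
\]
to $w(T)$, where $I$ is the number of edges in the inner stretches. Let $\delta'>0$. By \eqref{hbound}, this quantity is at most $e^{-c\lambda}$, with $c$ depending on $\delta'$, unless $I$, $\big||T|-a(T)\lambda\big|$ and all $|m_s-p_sB_s|$ are less than $\delta'\lambda$. In that case all terminal stretches have length $(1+O(\delta'))\lambda$. No whole link fits in such a tree, so $T$ is good if $\delta'$ is small enough. Thus $w(T)\le N$ always, and $w(T)\le Ne^{-c_\delta\lambda}$ if $T$ is not good.

There are at most $N^C$ ways to choose the trees that are not plain, and then the number of plain trees on each link. Given these choices, the sum of $\prod w(T)$ over the plain trees is at most $2^{|\calB|-M}$ times a probability for independent Poisson variables. It follows that the forests containing a tree that is not good contribute at most
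\begin{equation}\label{bad}
2^{-M}N^Ce^{-c_\delta\lambda}
\end{equation}
to the sum in \eqref{poisson}.

\medskip
{\it Step 2}. Let $T$ be a good star with legs of lengths $m_1,\dots,m_d$. With the root at the center, $\prod\n(y)=|T|\prod m_i!$. Moving the root from depth $k-1$ to depth $k$ along the $i$-th leg multiplies $\prod1/\n(y)$ by
\begin{equation}\label{ratio}
\frac{m_i-k+1}{|T|-m_i+k-1}.
\end{equation}
This is at most $(1+O(\delta))/(d-1)$, and is equal to $(1+O(\delta))/(d-1)$ for fixed $k$ and large $n$. Summing over the roots gives a factor $(1+O(\delta))(1+d/(d-2))$. Since $|T|=(1+O(\delta))d\lambda$,
\[
w(T)=(1+O(\delta))\frac{2(d-1)}{d(d-2)}\prod_i\pi_\lambda(m_i).
\]

Therefore the forests made of good trees, with $j_e$ plain trees on $e$, contribute
\[
(1+O(\delta))\,2^{|\calB|-M}\prod_{v\in\calB}\frac{2(d_v-1)}{d_v(d_v-2)}\ P'_j
\]
to the sum in \eqref{poisson}. Here $P'_j$ is the probability that independent Poisson variables, with mean $\lambda$ for each leg and $2\lambda$ for each plain tree, fall in the good ranges and add up to $n_e$ on each link. Dropping the first condition changes $P'_j$ by at most $Ne^{-c_\delta\lambda}$ and turns it into
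\[
P_j=\prod_e\pi_{a_e\lambda}(n_e)=e^{-N}\lambda^{N-|\calB|}\prod_e\frac{a_e^{n_e}}{n_e!}.
\]
For some $j$ we have $|a_e\lambda-n_e|\le C\lambda$ for all $e$, and then
\[
P_j\ge N^{-C}e^{-C\lambda^2/n}\ge N^{-C}e^{-C'\lambda/M}.
\]
Since $M\to\infty$ and $\lambda/\log n\to\infty$, both \eqref{bad} and the errors $P_j-P'_j$ are negligible in the sum over $j$. Letting $\delta\to0$, we obtain
\[
W\sim N!\,\lambda^{-|\calB|}\,2^{|\calB|-M}\prod_{v\in\calB}\frac{2(d_v-1)}{d_v(d_v-2)}\ \sum_j\prod_e\frac{a_e^{n_e}}{n_e!},
\]
as well as the claims about $j$ and, by \eqref{ratio}, about the roots near $\calB$, under $\Q$.

Given an unrooted forest made of good trees, the root of each tree is one of its endpoints with probability at most $e^{-c\lambda}$. So $F$ is regular with $\Q$-probability tending to $1$. The theorem follows from Lemma \ref{transfer}, because $N!\lambda^{-|\calB|}\sim(N-|\calB|)!\,A^{|\calB|}$.
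\end{proof}

\section{Distance between peaks}\label{distance}

In this section $\calG$ is any connected graph with $N$ vertices and diameter $\Delta$. We assume that $M\ge2$ and $Z_M>0$. Let $\rho$ be the smallest distance between two peaks.

\begin{theorem}\label{sep}
(i) For every $\calG$ and $M$,
\[
\P_M\Big(\rho\le\frac\Delta{24M\log^2N}\Big)\le16N^3\exp\Big(-\frac\Delta{24M\log N}\Big).
\]
In particular, this probability tends to $0$ if $\Delta/(M\log^2N)\to\infty$.

(ii) Let $\calG=(\Z/n\Z)^2$ and fix $M$. There is $c>0$ such that for large $n$,
\[
\P_M\Big(\rho\le\frac{cn}{\log n\log\log n}\Big)\le\exp\Big(-\frac{cn}{\log\log n}\Big).
\]
\end{theorem}

The idea is that two nearby peaks can be merged at a small cost, while a well placed extra peak increases the number of labelings by a much larger factor.

The \emph{rank} of $v$ is $N+1-L(v)$. A path is \emph{steepest} if each vertex after the first is the highest neighbor of its predecessor and is higher than that predecessor. A \emph{window} is an interval $(k,3k/2]$, where $k$ is a positive integer.

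\begin{lemma}\label{split}
Let $\ell\ge1$. The number of labelings that have at most $M-1$ peaks and contain a steepest path $v_1,\dots,v_{\ell+1}$ with all ranks in one window is at most $N^22^{-\ell}Z_{\le M}$.
\end{lemma}

\begin{proof}
Fix $v_1$ and the window $(k,3k/2]$; there are at most $N^2$ choices. Put two such labelings in the same class if they have the same path $\Gamma=(v_1,\dots,v_\ell)$ and induce the same order on its complement. A class has at most $\binom{\lfloor k/2\rfloor}\ell\le2^{-\ell}\binom k\ell$ members.

From each class we build $\binom k\ell$ new labelings, by giving $\Gamma$ any $\ell$ ranks in $[k]$ and keeping the orders on $\Gamma$ and on its complement. Let $U$ be the set of vertices with old rank at most $k$. No vertex of $U$ is adjacent to $\Gamma$, since the highest neighbor of $v_i$ was $v_{i+1}$. In a new labeling, $\Gamma$ is higher than every vertex outside $U\cup\Gamma$, and hence higher than all its outside neighbors.

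It follows that the only possible new peak is $v_\ell$, so a new labeling has at most $M$ peaks. Moreover, $\Gamma$ is still the steepest path from $v_1$. Thus the new labeling determines $\Gamma$, and therefore the class. So there are at most $Z_{\le M}/\binom k\ell$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
(i) Suppose that $L$ has $M$ peaks, two of them at distance at most $r$. Promote, in order, the vertices of a geodesic between these two. The result has at most $M-1$ peaks. Hence
\[
Z_M\P_M(\rho\le r)\le2N^{r+1}Z_{\le M-1}.
\]
If $Z_{\le M-1}\le\eps Z_{\le M}$ and $\eps\le1/2$ then $Z_{\le M-1}\le2\eps Z_M$. So, for any $\eps>0$,
\begin{equation}\label{merge}
Z_{\le M-1}\le\eps Z_{\le M}\quad\text{implies}\quad\P_M(\rho\le r)\le4\eps N^{r+1}.
\end{equation}

Now let $L$ have at most $M-1$ peaks. At most $2b-1$ vertices of a geodesic lie at distance less than $b$ from a given peak. So some vertex of a longest geodesic is at distance at least $\lfloor\Delta/(2M)\rfloor$ from all peaks. The steepest path from it to a peak has more than $\Delta/(2M)$ vertices, and the ranks are monotone along this path. Since $\lfloor3k/2\rfloor\ge4k/3$ for $k\ge2$, the ranks in $(2,N]$ can be covered by at most $4\log N$ windows. So Lemma \ref{split} applies to every such $L$ with $\ell=\lceil\Delta/(8M\log N)\rceil-2$. We may assume that $\ell\ge1$, as the claim is trivial otherwise. By \eqref{merge},
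\[
\P_M(\rho\le r)\le16N^{r+3}\,2^{-\Delta/(8M\log N)}.
\]
It remains to take $r=\Delta/(24M\log^2N)$ and to note that $(\log2)/8>1/12$.

\medskip
(ii) Let $b=\lfloor n/(10M)\rfloor$ and $k=\lceil C_1n\log n\rceil$. We claim that if $C_1$ is large then at least half of the labelings with at most $M-1$ peaks have a vertex of rank at most $k$ at distance at least $2b$ from all peaks. As in the proof of \cite[Thm.~4.2]{BP16}, we will give the top labels to a connected separating set.

Let $L$ be a labeling without this property, and let $v_*$ be its highest vertex. As in part (i), some vertex $o$ is at distance at least $4b$ from all peaks. The square $D=\{v:\|v-o\|_\infty<b\}$ then contains no vertex of rank at most $k$. Fix $o$ and $v_*$, in at most $N^2$ ways. Let $\Gamma$ be the union of the cycle $\{v:\|v-o\|_\infty=b\}$ and a fixed shortest path from $v_*$ to this cycle. The set $\Gamma$ is connected and has at most $2n$ vertices. There are no edges between $D$ and the complement $D'$ of $D\cup\Gamma$.

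Put two labelings in the same class if they induce the same order on $D$ and the same order on $D'$. From each class we build new labelings. We give $\Gamma$ the top labels, in a fixed order with a single peak on $\Gamma$, and below them we shuffle the orders on $D$ and $D'$ in any way. No new peak appears outside $\Gamma$, and $\Gamma$ contained the peak $v_*$. So the new labelings have at most $M-1$ peaks, and different classes give different labelings.

An old labeling in a class is determined by its values on $\Gamma$ and by a shuffle whose top $k-2n$ elements belong to $D'$. The proportion of such shuffles is at most $(1-|D|/N)^{k-2n}$, and $|D|\ge cN$. So the number of labelings without the property is at most
\[
N^{2n+2}e^{-c(k-2n)}Z_{\le M-1}\le\tfrac12Z_{\le M-1}
\]
for large $C_1$. This proves the claim.

A labeling with the property contains a steepest path with at least $b$ vertices whose ranks lie in $(b,k]$. This range is covered by $O(\log\log n)$ windows. By Lemma \ref{split}, $Z_{\le M-1}\le2N^22^{-\ell}Z_{\le M}$ for some $\ell\ge cn/\log\log n$. Part (ii) now follows from \eqref{merge}.
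\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $S$ consist of three links of length $1$ joining two branch points $v$ and $v'$. Take $k_e=n$ and $M=1$. In every type, two links are cut once and the third is not cut. Apply \eqref{identity} with $z_s=1/4$ on the four terminal stretches. Then $z_s=1/2$ on the uncut link. If the root is inside a cut link then $z_s=3/4$ on the stretch joining it to a branch point. This gives $\beta_\tau\le5\log2$.

If the root is on the uncut link, at distance $r$ from $v$, then equality holds exactly when both cuts are at distance $3/4-r/2$ from $v$. So for the three types with the root inside the uncut link, $K$ is a segment, $\dim V=3$ and $\gamma_\tau=1/2$. For the other types $K$ is a point and $\gamma_\tau=-1/2$.

Consider one of the three types, and let $b=3/2-r$ and $b'=1/2+r$. Let $\xi_0,\xi_1,\xi_2$ be the displacements of the root and of the two cuts away from $v$. Then $a(x)$ is a constant multiple of $(bb')^{-1/2}$, and
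\[
Q_x(\xi)=\tfrac43(\xi_0+\xi_1+\xi_2)^2+2(\xi_1-\xi_2)^2/(bb').
\]
The Gaussian integral is proportional to $(bb')^{1/2}$, so the limiting density of $r$ is constant. Keeping track of the constants gives $|\mu_\tau|=1/(64\sqrt\pi)$. We conclude that
\[
Z_1\sim\frac3{64}\sqrt{\frac n\pi}\;32^n,
\]
and that the peak is asymptotically uniformly distributed on $S$, although $S$ has only finitely many symmetries.
\end{example}

\begin{example}\label{circle}
On a cycle with $N$ vertices we have $\chi=M$, and all trees are paths. For a path with $m$ vertices, the sum of $\prod1/\n(y)$ over the roots is $2^{m-1}/m!$. So under $\Q$ the sizes of the trees are multinomial, conditioned to be positive. The positions of the roots within the trees are binomial, and the picture is rotated uniformly. For $M=o(N/\log N)$ the forest is regular with probability tending to $1$, and Lemma \ref{transfer} gives $Z_M\sim(N/M)\,4^{-M}(2M)^N$.
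\end{example}

\begin{example}
We show that the order $\Delta/\log^2N$ in Theorem \ref{sep} (i) cannot be improved, even for trees and $M=2$. Let $q\to\infty$, $\ell=q^2$ and $r=\lceil C_1q\rceil$, where $C_1$ is a large constant. Start with a path $v_{-r},\dots,v_{q\ell}$ and attach $\lceil e^{2q-i/\ell}\rceil$ leaves to $v_i$ for $i\ge1$. Let $\mu_i$ be the number of the vertices $v_j$ with $j\ge i$, together with their leaves. Attach $10\mu_1$ leaves to each of $v_{-r}$ and $v_0$. Then $\log N$ is of order $q$ and $\Delta$ is of order $q^3$, so $r$ is of order $\Delta/\log^2N$. Also, $\mu_i\ge e^q$ and $\mu_{i+k}\le e^{-ck/\ell}\mu_i$.

For a tree $T$, let $\Pi(T)$ be the product, over its edges, of the size of the smaller side. Then $\prod\n(y)\ge|T|\,\Pi(T)$, with equality when the root is a centroid. Define the gain of an edge as $\Pi(\calG)/(\Pi(T_1)\Pi(T_2))$, where $T_1$ and $T_2$ are the trees left by removing it. A pendant edge has bounded gain. For $i\ge1$, the gain of $v_{i-1}v_i$ is at most
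\[
N\,2^r\prod_{k\ge1}\big(1-e^{-ck/\ell}\big)^{-2}\le N\,2^re^{C\ell}.
\]
The gain of a middle edge between $v_{-r}$ and $v_0$ is at least $(e^q/r)^r\ge e^{C_1\ell/2}$.

Let $F_0$ be the forest that omits this middle edge and has roots $v_{-r}$ and $v_0$. It is regular, so $Z_2\ge W(F_0)/2$. For large $C_1$, the forests that omit an edge not between $v_{-r}$ and $v_0$ contribute $o(W(F_0))$ to $W$. Any other forest has $W(F)\le CW(F_0)$. Moreover, each step of its root along $v_0,v_1,\dots$ divides $W(F)$ by at least $10$, and $N^310^{-r}\to0$ for large $C_1$. Hence $\P_2(\rho\le2r+2)\to1$.
\end{example}

\begin{thebibliography}{BBPS15}

\bibitem[AEL26]{AEL}
P.~Agrawal, A.~H. Erturk and A.~A. Louis.
\newblock Successive vertex orderings of graphs.
\newblock arXiv:2604.07408, 2026.

\bibitem[BBPS15]{BBPS}
S.~Billey, K.~Burdzy, S.~Pal and B.~E. Sagan.
\newblock On meteors, earthworms and WIMPs.
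\newblock {\em Ann. Appl. Probab.}, 25(4):1729--1779, 2015.

\bibitem[BBS13]{BBS}
S.~Billey, K.~Burdzy and B.~E. Sagan.
\newblock Permutations with given peak set.
\newblock {\em J. Integer Seq.}, 16, Article 13.6.1, 2013.

\bibitem[BP16]{BP16}
K.~Burdzy and S.~Pal.
\newblock Twin peaks.
\newblock arXiv:1606.08025, 2016.

\bibitem[BP17]{BP17}
K.~Burdzy and S.~Pal.
\newblock Floodings of metric graphs.
\newblock arXiv:1708.03825, 2017.

\bibitem[DEH+17]{DEH}
A.~Diaz-Lopez, L.~Everham, P.~E. Harris, E.~Insko, V.~Marcantonio and M.~Omar.
\newblock Counting peaks on graphs.
\newblock arXiv:1708.08493, 2017.

\bibitem[DZ98]{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem[FHP+22]{FHP}
L.~Fang, H.~Huang, J.~Pach, G.~Tardos and J.~Zuo.
\newblock Successive vertex orderings of fully regular graphs.
\newblock arXiv:2206.13592, 2022.

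\bibitem[Hof52]{Hof}
A.~J. Hoffman.
\newblock On approximate solutions of systems of linear inequalities.
\newblock {\em J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem[Knu98]{Knu}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming}, volume 3.
\newblock Addison-Wesley, second edition, 1998.

\bibitem[Mas90]{Mas}
P.~Massart.
\newblock The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\newblock {\em Ann. Probab.}, 18(3):1269--1283, 1990.

\bibitem[SZ11]{SZ}
D.~Shah and T.~Zaman.
\newblock Rumors in a network: who's the culprit?
\newblock {\em IEEE Trans. Inform. Theory}, 57(8):5163--5181, 2011.

\end{thebibliography}

\end{document}
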